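\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\corref}[1]{Corollary~\ref{#1}}
\nc{\secref}[1]{Sect.~\ref{#1}}
\DeclareMathOperator*{\colim}{colim}

\nc{\IndCoh}{\on{IndCoh}}
\nc{\QCoh}{\on{QCoh}}
\nc{\Dmod}{\on{D-mod}}
\nc{\Vect}{\on{Vect}}
\nc{\LocSys}{\on{LocSys}}
\nc{\Sing}{\on{Sing}}
\nc{\Nilp}{{\on{Nilp}}}
\nc{\Glue}{\on{Glue}}
\nc{\Par}{\on{Par}}
\nc{\Hom}{\on{Hom}}
\nc{\Maps}{\on{Maps}}
\nc{\Sym}{\on{Sym}}
\nc{\Spec}{\on{Spec}}
\nc{\KD}{\on{KD}}
\nc{\Ch}{\on{C}_*}
\nc{\pt}{{\on{pt}}}
\nc{\dr}{{\on{dR}}}
\nc{\CE}{{\mathcal E}}
\nc{\CF}{{\mathcal F}}
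\nc{\CG}{{\mathcal G}}
\nc{\CN}{{\mathcal N}}
\nc{\CO}{{\mathcal O}}
\nc{\CY}{{\mathcal Y}}
\nc{\CZ}{{\mathcal Z}}
\nc{\bC}{{\mathbf C}}
\nc{\bD}{{\mathbf D}}
\nc{\fg}{{\mathfrak g}}
\nc{\fm}{{\mathfrak m}}
\nc{\fn}{{\mathfrak n}}
\nc{\fp}{{\mathfrak p}}
\nc{\fq}{{\mathfrak q}}
\nc{\fr}{{\mathfrak r}}
\nc{\fu}{{\mathfrak u}}
\nc{\sL}{{\mathsf L}}
\nc{\sM}{{\mathsf M}}
\nc{\sR}{{\mathsf R}}
\nc{\sS}{{\mathsf S}}
\nc{\sT}{{\mathsf T}}

\begin{document}

\title[Spectral gluing via micro-stalks]{Spectral gluing via micro-stalks\\ and posets of nil subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the gluing theorem of Arinkin and Gaitsgory for ind-coherent sheaves on the
stack of local systems. Full faithfulness is tested at one singular covector at a time, where it
follows from the homological contractibility of a poset of parabolic subalgebras. This contractibility
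is proved by an induction modeled on arguments of Quillen and Bouc for finite groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\ssec{What is new here?}

The Gluing Conjecture of \cite[Conjecture 9.3.7]{Ga2} was proved by Arinkin and Gaitsgory in
\cite[Theorem 4.3.4]{AG2}. We give a shorter and more elementary proof of the same statement.

\sssec{}

The proof in \cite{AG2} has two halves. The first reduces the theorem to topology. For this, the
category of singularities of a quasi-smooth scheme is made into a crystal of categories, using
Hochschild cochains and the theory of 1-affineness. The second half shows that certain prestacks glued
from Springer fibers have the homology of a point. It compares three such prestacks by induction over
Levi subgroups, and then treats one of them by a second induction, over the Schubert strata attached to a
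Jacobson--Morozov parabolic.

Beraldo \cite{Be} later determined the essential image of the gluing functor, a refinement that we do
not address. His argument also passes through an action of D-modules on the scheme of singularities, and
through glued Springer fibers. That action is studied further in \cite{BLR}.

\sssec{}

We keep the division into two halves, and the topological statement that joins them, but we replace the
proof of each half. In place of the crystal we use a family of functors to $\Vect$, whose properties
come down to a lemma on modules over a polynomial ring. In place of the two inductions we use a single
one, on the dimension of a subalgebra. It involves no Levi subgroups, Weyl groups or
$\mathfrak{sl}_2$-triples.

No result of \cite{AG2} is assumed. Our inputs are general facts on ind-coherent sheaves and lax limits,
the description of the singular covectors of $\LocSys_G$, and a classical characterization of parabolic
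subgroups. Each is stated where it is needed.

\ssec{The goal: the gluing theorem}

\sssec{} \label{sss:zero}

Let $f:\CZ\to\CY$ be a schematic proper map of quasi-smooth algebraic stacks. It factors as
$$\CZ\overset{q}\longrightarrow \CY^\wedge_\CZ:=\CZ_\dr\underset{\CY_\dr}\times\CY
\overset{p}\longrightarrow\CY.$$
Let $\IndCoh_0(\CY^\wedge_\CZ)\subset\IndCoh(\CY^\wedge_\CZ)$ be the full subcategory of objects $\CF$
such that $q^!\CF$ lies in $\QCoh(\CZ)\subset\IndCoh(\CZ)$. Its embedding preserves colimits, and we
denote the right adjoint by $\Psi$.

\sssec{}

Let $X$ be a smooth, connected and complete curve, and let $G$ be a connected reductive group. Write
$\Par(G)$ for the poset of standard parabolics, including $G$. The stack $\Sing(\LocSys_G)$ classifies
pairs $(\sigma,A)$ of a $G$-local system and a horizontal section of $\fg^*_\sigma\simeq\fg_\sigma$.
Let $\Nilp$ be the locus where $A$ is nilpotent.

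For $P\in\Par(G)$, the map $\LocSys_P\to\LocSys_G$ gives a functor $\Psi\circ p^!$. These functors
assemble into a functor to the lax limit (see \secref{ss:gluing}):
$$\gamma:\IndCoh_\Nilp(\LocSys_G)\to
\Glue\Bigl(\IndCoh_0\bigl((\LocSys_G)^\wedge_{\LocSys_P}\bigr),\ P\in\Par(G)^{\on{op}}\Bigr).$$

\begin{thm}[Arinkin--Gaitsgory] \label{t:main}
The functor $\gamma$ is fully faithful.
\end{thm}

\ssec{The methods: micro-stalks}

\sssec{}

Let $y$ be a point of a quasi-smooth stack $\CY$, and put $V=H^1(T_y\CY)$. The $!$-fiber at $y$ of an
ind-coherent sheaf $\CF$ is a module over $\Sym(V[-2])$. Specializing it at a covector $\xi\in V^*$ gives
a complex $\mu(\CF)$, which we call a \emph{micro-stalk}.

The module structure is the `enhanced fiber' of \cite[Sect. 6]{AG1}, and testing objects at residue
fields is standard in the theory of supports \cite{Ne,BIK}. What we add is the observation that on
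micro-stalks $\Psi$ becomes local cohomology along an explicit closed subset (\thmref{t:psi}). This is a
pointwise substitute for \cite[Theorem 3.2.9]{AG2}, and it can be checked directly.

\sssec{}

\thmref{t:main} follows once a certain co-unit map with target $\CF$ is known to be invertible. We show
that the micro-stalk of this map at $(\sigma,A)$ is
$$\Ch(\sM_{\sigma,A})\otimes\mu(\CF)\to\mu(\CF).$$
Here $\sM_{\sigma,A}$ is the variety of parabolic reductions of $\sigma$ whose nilradical contains $A$.
It is ordered by inclusion, and $\Ch$ is the homology of its nerve. The realization of this nerve is the
glued Springer fiber of \cite[Theorem 7.1.8]{AG2}.

\ssec{The methods: nil subalgebras}

To compute this homology, we replace the line spanned by $A$ by an arbitrary subalgebra $\fn$ of
nilpotent elements. The more general statement (\thmref{t:contr}) can be proved by descending induction:
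either $\fn$ is the nilradical of a parabolic, and then the poset is a cone, or $\fn$ can be
enlarged canonically inside its normalizer.

The idea comes from finite group theory. It is Bouc's argument \cite{Bc} comparing all $p$-subgroups with
the radical ones, which builds on Quillen's work \cite{Qu}. In our situation the posets are varieties
(compare the topological posets of \cite{Zi}), and operations such as intersection with a fixed subspace
are discontinuous. We therefore work with the relation of inclusion, which is closed, and use proper base
change.

\ssec{Contents}

In \secref{s:stalks} we define micro-stalks and compute their interaction with $\Psi$. In
\secref{s:gluing} we derive a criterion for full faithfulness. In \secref{s:posets} we verify the
criterion for $\LocSys_G$.

\ssec{Conventions}

\sssec{}

The ground field $k$ is algebraically closed of characteristic $0$. Schemes and stacks are derived and
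locally almost of finite type, DG categories are presentable, and tensor products are derived. The
superscript $\perp$ on a subcategory denotes its right orthogonal.

\sssec{}

A \emph{point} is a point with values in an algebraically closed extension of $k$. When working at such a
point, we extend scalars without changing the notation. This operation commutes with the inverse and
direct images below, and preserves conditions on singular support.

\section{Micro-stalks} \label{s:stalks}

\ssec{Recollections: ind-coherent sheaves}

\sssec{} \label{sss:qcoh}

Let $\CZ$ be a quasi-smooth stack. The subcategory $\QCoh(\CZ)\subset\IndCoh(\CZ)$ is the image of
$\CE\mapsto\CE\otimes\omega_\CZ$. Hence it is closed under $\otimes^!$ and preserved by $!$-pullback
between quasi-smooth stacks. The right adjoint of its embedding commutes with smooth pullback and with
extension of scalars, so both operations preserve $\QCoh(\CZ)^\perp$. See
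\cite[Sects. 1.5 and 11.7]{Ga1} and \cite[Sect. 8.2]{AG1}.

\sssec{} \label{sss:sing}

The fiber of $\Sing(\CZ)$ at a point $z$ is the dual of $H^1(T_z\CZ)$. A map $f:\CZ\to\CY$ of quasi-smooth
stacks induces a map $\Sing(f):\CZ\times_\CY\Sing(\CY)\to\Sing(\CZ)$, fiberwise dual to $H^1(df)$. If
$\CN$ and $\CN'$ are closed conical subsets with $\Sing(f)(\CZ\times_\CY\CN)\subset\CN'$, then $f^!$
sends $\IndCoh_\CN(\CY)$ to $\IndCoh_{\CN'}(\CZ)$; see \cite[Proposition 7.1.3(a) and Lemma 8.4.2]{AG1}.

\sssec{} \label{sss:adjoints}

In the situation of \secref{sss:zero}, the functors $p^!$ and $q^!$ have left adjoints $p_*$ and $q_*$,
and $p_*$ satisfies base change against $!$-pullback \cite[Chapter 3, Sect. 3]{GR}. By the
Poincar\'e--Birkhoff--Witt theorem \cite[Chapter 9, Theorem 6.1.2]{GR}, the functor $q^!q_*$ has an
exhaustive increasing filtration with graded pieces
$$\Sym^n(T_{\CZ/\CY})\otimes^!(-),\qquad n\geq 0.$$

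\sssec{} \label{sss:points}

A complex over a Noetherian ring vanishes if its derived fibers at all primes vanish \cite[Sect. 2]{Ne}.
It follows that an ind-coherent sheaf or a D-module vanishes if its $!$-fibers at all points vanish.
Indeed, we may pass to a smooth chart and then, by excision \cite[Sect. 4.1]{Ga1}, to smooth affine
strata, on which $\IndCoh=\QCoh$.

\ssec{The case of a derived point}

\sssec{}

For a finite-dimensional vector space $V$, put $\Omega V:=\pt\times_V\pt=\Spec\Sym(V^*[1])$. Koszul
duality \cite[Sect. 5.1]{AG1} upgrades the $!$-fiber at the unique point to an equivalence
$$\KD:\IndCoh(\Omega V)\simeq\Sym(V[-2])\text{-mod}.$$
The singular support of $\CE$ is the support in $V^*$ of the graded module $H^\bullet(\KD(\CE))$.

For a linear map $\phi:V'\to V$, pullback along $\phi:\Omega V'\to\Omega V$ corresponds to restriction of
scalars. In particular $\KD(\omega_{\Omega V})$ is the augmentation module $k$. Thus $\QCoh(\Omega V)$
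corresponds to the subcategory generated by $k$.

\sssec{}

For $\xi\in V^*$, let $k_\xi$ be the algebra $k[u,u^{-1}]$, with $\deg u=2$, equipped with the
homomorphism $\Sym(V[-2])\to k_\xi$ given by $v\mapsto\xi(v)u$. Define a continuous functor
$$\mu_\xi:\IndCoh(\Omega V)\to\Vect,\qquad \mu_\xi(\CE):=k_\xi\underset{\Sym(V[-2])}\otimes\KD(\CE).$$
The value $\xi=0$ is allowed.

\begin{lem} \label{l:linear}
Let $\CE\in\IndCoh(\Omega V)$, and let $\phi:V'\to V$ be linear.
\begin{enumerate}
\item[(a)] If $\xi$ is not in the singular support of $\CE$, then $\mu_\xi(\CE)=0$.
\item[(b)] If $\phi^!\CE\in\QCoh(\Omega V')$ and $\xi\circ\phi\neq 0$, then $\mu_\xi(\CE)=0$.
\item[(c)] If $\phi^!\CE\in\QCoh(\Omega V')^\perp$ and $\xi\circ\phi=0$, then $\mu_\xi(\CE)=0$.
\item[(d)] If $\mu_\xi(\CE)=0$ for all points $\xi$ of $V^*$, then $\CE=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $B=\Sym(V[-2])$, $B'=\Sym(V'[-2])$ and $N=\KD(\CE)$.

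In (a) and (b), some homogeneous $b\in B$ with $b(\xi)\neq0$ acts locally nilpotently on $H^\bullet(N)$.
In (a) take $b$ in the ideal of the singular support, and in (b) take $b\in\phi(V')$. Then
$N[b^{-1}]=0$, while $b$ is invertible in $k_\xi$. Hence $k_\xi\otimes_BN=0$.

In (c) we have $\Hom_{B'}(k,N)=0$. The Koszul resolution of $k$ is self-dual up to a shift, so
$k\otimes_{B'}N=0$. Since $\xi\circ\phi=0$, the map $B\to k_\xi$ factors through
$\overline B:=k\otimes_{B'}B$. Therefore
$$k_\xi\otimes_BN\simeq k_\xi\otimes_{\overline B}(k\otimes_{B'}N)=0.$$

For (d), note that $B\otimes k[u^{\pm1}]=\CO(V^*)\otimes k[u^{\pm1}]$, where $\CO(V^*)$ is the ordinary
polynomial ring on the degree $0$ elements $vu^{-1}$. So $N\otimes k[u^{\pm1}]$ is a complex of
$\CO(V^*)$-modules, and its fiber at $\xi$ is $\mu_\xi(\CE)$. By \secref{sss:points} this complex is
zero, and hence so is $N$.
\end{proof}

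\ssec{The case of a quasi-smooth stack}

\sssec{} \label{sss:probe}

Let $y$ be a point of a quasi-smooth stack $\CY$. Choose a smooth chart $Y\to\CY$, a lift of $y$ to $Y$,
and a presentation $Y=U\times_V\pt$, with $U$ smooth and affine and $V$ a vector space. We arrange that
$U\to V$ has zero differential at $y$: an equation with non-zero differential can be eliminated by
replacing $U$, near $y$, with its zero locus. Then $V=H^1(T_y\CY)$.

The fiber of $Y\to U$ over $y$ is $\Omega V$. We call the resulting map
$$\iota:\Omega V\to Y\to\CY$$
a \emph{probe} at $y$. It induces an isomorphism on $H^1$ of the tangent complexes.

\begin{lem} \label{l:probe}
The functor $\iota^!$ sends $\QCoh(\CY)^\perp$ to $\QCoh(\Omega V)^\perp$.
\end{lem}

\begin{proof}
By \secref{sss:qcoh} we may assume that $\CY=Y$. Then $\iota$ is a base change of $\pt\to U$, so it is a
closed embedding and $\iota_*\CO$ is perfect. For $\CF\in\QCoh(Y)^\perp$ we get
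$\Hom(\CO,\iota^!\CF)=\Hom(\iota_*\CO,\CF)=0$, and $\CO$ generates $\QCoh(\Omega V)$.
\end{proof}

\sssec{}

A \emph{micro-stalk} at a point $(y,\xi)$ of $\Sing(\CY)$ is a functor of the form
$$\mu:=\mu_\xi\circ\iota^!:\IndCoh(\CY)\to\Vect,$$
where $\iota$ is a probe at $y$. We will never need to compare different probes.

\begin{cor} \label{c:detect}
\emph{(a)} If $\CF\in\IndCoh_\CN(\CY)$, its micro-stalks at points outside $\CN$ vanish.

\noindent\emph{(b)} If all micro-stalks of $\CF\in\IndCoh(\CY)$ vanish, then $\CF=0$.
\end{cor}

\begin{proof}
For (a), the singular support of $\iota^!\CF$ lies in the fiber $\CN_y$ by \secref{sss:sing}, and
\lemref{l:linear}(a) applies. For (b), \lemref{l:linear}(d) gives $\iota^!\CF=0$ for every probe. So all
$!$-fibers of $\CF$ vanish, and \secref{sss:points} applies.
\end{proof}

\ssec{Relative micro-stalks} \label{ss:relative}

Fix a micro-stalk $\mu=\mu_\xi\circ\iota^!$ at $(y,\xi)$. Let $f:\CZ\to\CY$ be as in \secref{sss:zero},
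and let $\CZ_y$ be its fiber over $y$, a proper scheme.

\sssec{}

The map $\Omega V\to\CY_\dr$ factors through $(\Omega V)_\dr=\pt$. Hence, functorially in $\CZ$,
$$\CY^\wedge_\CZ\underset{\CY}\times\Omega V\simeq(\CZ_y)_\dr\times\Omega V.$$
Define $\mu_\CZ$ to be $!$-pullback to this prestack, followed by $\on{Id}\otimes\mu_\xi$:
$$\mu_\CZ:\IndCoh(\CY^\wedge_\CZ)\to\Dmod(\CZ_y)\otimes\IndCoh(\Omega V)\to\Dmod(\CZ_y).$$

By construction, $\mu_\CZ$ is natural in $\CZ$ with respect to $!$-pullbacks, and $\mu_\CY=\mu$. In
particular $\mu_\CZ(p^!\CF)\simeq\omega_{\CZ_y}\otimes\mu(\CF)$. By base change (\secref{sss:adjoints}),
the resulting map
\begin{equation} \label{e:push}
\Gamma_\dr(\CZ_y,\mu_\CZ(\CG))\to\mu(p_*\CG),\qquad\CG\in\IndCoh(\CY^\wedge_\CZ),
\end{equation}
is an isomorphism.

\sssec{}

Consider the closed subset
\begin{equation} \label{e:M}
M:=\{z\in\CZ_y\mid\Sing(f)(z,\xi)=0\}.
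\end{equation}
Let $\Dmod(\CZ_y)_M$ be the category of D-modules supported on $M$. The right adjoint of its embedding is
the local cohomology functor $\Gamma_M$, that is, $!$-restriction to $M$ followed by direct image. The
main result of this section is:

\begin{thm} \label{t:psi}
For $\CG\in\IndCoh(\CY^\wedge_\CZ)$, the map $\mu_\CZ(\Psi\CG)\to\mu_\CZ(\CG)$ identifies its source
with $\Gamma_M(\mu_\CZ(\CG))$.
\end{thm}

\ssec{Proof of \thmref{t:psi}}

\sssec{Step 1}

Put $\CG'=\Psi\CG$, and let $\CG''$ be the cone of $\CG'\to\CG$. We claim that
\begin{equation} \label{e:two}
q^!\CG'\in\QCoh(\CZ)\quad\text{and}\quad q^!\CG''\in\QCoh(\CZ)^\perp.
\end{equation}
The first assertion holds by definition. For the second we repeat the argument of
\cite[Proposition 3.2.3]{AG2}. The relative cotangent complex is perfect, so each $\Sym^n(T_{\CZ/\CY})$
lies in $\QCoh(\CZ)$. By \secref{sss:adjoints}, $q^!q_*$ preserves $\QCoh(\CZ)$. In other words,
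$q_*\CE\in\IndCoh_0(\CY^\wedge_\CZ)$ for $\CE\in\QCoh(\CZ)$. Hence
$\Hom(\CE,q^!\CG'')=\Hom(q_*\CE,\CG'')=0$.

\medskip

To prove the theorem, we must show that $\mu_\CZ(\CG')$ is supported on $M$ and that the $!$-restriction
of $\mu_\CZ(\CG'')$ to $M$ is zero. By \secref{sss:points}, both can be checked on $!$-fibers at points
$z$ of $\CZ_y$. We will use only the conditions \eqref{e:two}. These survive extension of scalars, so we
may assume that $y$, $\xi$ and $z$ are defined over $k$.

\sssec{Step 2}

Let $Y=U\times_V\pt$ be the chart that defines $\iota$. The scheme $Z:=\CZ\times_\CY Y$ is smooth over
$\CZ$ and contains $\CZ_y$. Using an open neighborhood of $z$ in $Z$ as a chart, choose a probe
$\iota':\Omega V'\to Z\to\CZ$ at $z$.

Since $U$ is smooth, a map from an affine derived scheme to $U$ is determined up to homotopy by its
restriction to the underlying classical scheme. So the composite $\Omega V'\to Z\to Y\to U$ is homotopic
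to the constant map $y$, and $\Omega V'\to Y$ factors through $\Omega V$. Since $\Sym(V^*[1])$ is free,
the resulting map $\Omega V'\to\Omega V$ is homotopic to one induced by a linear map $\phi:V'\to V$.
Passing to tangent complexes shows that $\phi=H^1(df)$. Thus
\begin{equation} \label{e:in M}
z\in M\quad\Longleftrightarrow\quad\xi\circ\phi=0.
\end{equation}

A map from $\Omega V$ or $\Omega V'$ to $\CY^\wedge_\CZ$ is a map to $\CY$ together with a lift of the
closed point to $\CZ$. We therefore have a commutative square
$$
\begin{CD}
\Omega V' @>{\iota'}>> \CZ\\
@V{\phi}VV @VV{q}V\\
\Omega V @>{(z,\iota)}>> \CY^\wedge_\CZ.
\end{CD}
$$

\sssec{Step 3}

Let $\CE'$ and $\CE''$ be the $!$-pullbacks of $\CG'$ and $\CG''$ along $(z,\iota)$. The $!$-fibers of
$\mu_\CZ(\CG')$ and $\mu_\CZ(\CG'')$ at $z$ are $\mu_\xi(\CE')$ and $\mu_\xi(\CE'')$. By the square,
\eqref{e:two} and \lemref{l:probe},
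$$\phi^!\CE'\in\QCoh(\Omega V')\quad\text{and}\quad\phi^!\CE''\in\QCoh(\Omega V')^\perp.$$
In view of \eqref{e:in M}, \lemref{l:linear}(b) gives $\mu_\xi(\CE')=0$ if $z\notin M$, and
\lemref{l:linear}(c) gives $\mu_\xi(\CE'')=0$ if $z\in M$. \qed

\section{A pointwise criterion for gluing} \label{s:gluing}

\ssec{Recollections: lax limits} \label{ss:gluing}

\sssec{} \label{sss:lax}

Let $I$ be a finite poset. Consider an $I^{\on{op}}$-diagram of DG categories $\bC_i$, with transition
functors $\pi_{ij}^!:\bC_j\to\bC_i$ for $i\leq j$. Its lax limit $\Glue(\bC_i)$ is the category of sections
of the associated co-Cartesian fibration. An object is a family $c_i\in\bC_i$ with coherently compatible
maps $\pi^!_{ij}c_j\to c_i$.

Let $\bC'_i\subset\bC_i$ be full subcategories that are preserved by the $\pi_{ij}^!$ and whose embeddings
have right adjoints. Then the embedding $\Glue(\bC'_i)\subset\Glue(\bC_i)$ has a right adjoint, computed
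componentwise, by the dual of \cite[Proposition 7.3.2.6]{Lu}.

\sssec{}

The space of natural transformations between two functors is an end \cite[Proposition 5.1]{GHN}, and an
end is a totalization over strings of arrows \cite{Ha}. For sections of our fibration this reads
$$\Maps(c,d)\simeq\lim_{[n]\in\Delta}\ \prod_{i_0\leq\dots\leq i_n}
\Maps_{\bC_{i_0}}(\pi^!_{i_0i_n}c_{i_n},d_{i_0}).$$
Let $p_i^!:\bD\to\bC_i$ be functors that commute with the $\pi^!_{ij}$ and have left adjoints $p_{i,*}$.
They define a functor $\delta:\bD\to\Glue(\bC_i)$. Taking $d$ in the image of $\delta$, we see that
$\delta$ has the left adjoint
\begin{equation} \label{e:left}
\delta^L(c)=\colim_{[n]\in\Delta^{\on{op}}}\ \bigoplus_{i_0\leq\dots\leq i_n}
p_{i_0,*}\,\pi^!_{i_0i_n}c_{i_n}.
\end{equation}
The same formula is used in \cite[Sect. 6.2]{AG2}.

\sssec{} \label{sss:setting}

Now let $\CY$ be a quasi-smooth stack, and let $(\CZ_i)$ be an $I$-diagram of quasi-smooth stacks that are
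schematic and proper over $\CY$. Take $\bD=\IndCoh(\CY)$ and $\bC_i=\IndCoh(\CY^\wedge_{\CZ_i})$. By
\secref{sss:qcoh}, the transition functors preserve the subcategories $\IndCoh_0$. For a closed conical
subset $\CN\subset\Sing(\CY)$ we obtain the functor
\begin{equation} \label{e:gamma}
\gamma:=\Psi\circ\delta:\IndCoh_\CN(\CY)\to\Glue\bigl(\IndCoh_0(\CY^\wedge_{\CZ_i})\bigr).
\end{equation}
The functor of \thmref{t:main} is the case $I=\Par(G)$, $\CZ_P=\LocSys_P$, $\CN=\Nilp$.

\ssec{Statement of the criterion}

\sssec{}

For a proper scheme $S$, let $\Ch(S):=\Gamma_\dr(S,\omega_S)$ be its homology. It depends only on the
reduced scheme, so we need not specify scheme structures on closed subsets.

An \emph{algebraic poset} is a proper scheme $\sS$ with a partial order on its points that is given by a
closed subset of $\sS\times\sS$. The chains $s_0\leq\dots\leq s_n$ form a closed subset
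$N_n\sS\subset\sS^{n+1}$, and these make up a simplicial scheme. For an algebraic poset, $\Ch$ will
always mean
$$\Ch(\sS):=\colim_{[n]\in\Delta^{\on{op}}}\Ch(N_n\sS).$$
We call $\sS$ \emph{homologically contractible}, or just \emph{contractible}, if the trace map
$\Ch(\sS)\to k$ is an isomorphism. Reversing the order does not affect this property.

\sssec{}

In the setting of \secref{sss:setting}, fix a point $(y,\xi)$ of $\Sing(\CY)$. Let $M_i\subset\CZ_{i,y}$
be as in \eqref{e:M}, and write $\pi_{ij}:\CZ_{i,y}\to\CZ_{j,y}$ for the transition maps. Put
$$\sM_{y,\xi}:=\bigsqcup_{i\in I}M_i,$$
where $z\leq z'$, for $z\in M_i$ and $z'\in M_j$, means that $i\leq j$ and $\pi_{ij}(z)=z'$. This is an
algebraic poset. The chain rule gives $\pi_{ij}^{-1}(M_j)\subset M_i$, and therefore
\begin{equation} \label{e:nerve}
N_n\sM_{y,\xi}=\bigsqcup_{i_0\leq\dots\leq i_n}\pi_{i_0i_n}^{-1}(M_{i_n}).
\end{equation}

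The next theorem is a version of the criterion of \cite[Sects. 4.4 and 6.3]{AG2}. The zero section needs
no separate treatment in it.

\begin{thm} \label{t:criterion}
If $\sM_{y,\xi}$ is contractible for every point $(y,\xi)$ of $\CN$, then the functor \eqref{e:gamma} is
fully faithful.
\end{thm}

\ssec{Proof of \thmref{t:criterion}}

\sssec{Step 1}

For $\CF,\CF'\in\IndCoh_\CN(\CY)$, adjunction gives
$$\Hom(\gamma\CF,\gamma\CF')\simeq\Hom(\Psi\delta\CF,\delta\CF')\simeq\Hom(\delta^L\Psi\delta\CF,\CF').$$
Under this identification, the map induced by $\gamma$ is precomposition with
$$\epsilon:\delta^L\Psi\delta\CF\to\delta^L\delta\CF\to\CF.$$
So it is enough to prove that $\epsilon$ is an isomorphism in $\IndCoh(\CY)$. By \corref{c:detect}(b),
we may check this after applying a micro-stalk $\mu$ at an arbitrary point $(y,\xi)$ of $\Sing(\CY)$.

\sssec{Step 2}

Put $E:=\mu(\CF)$. The functors $\mu_{\CZ_i}$ of \secref{ss:relative} form a map of diagrams, and so
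define a functor
$$\mu_I:\Glue\bigl(\IndCoh(\CY^\wedge_{\CZ_i})\bigr)\to\Glue\bigl(\Dmod(\CZ_{i,y})\bigr).$$
We have $\mu_I\circ\delta\simeq\delta_y\circ\mu$, where $\delta_y(E):=(\omega_{\CZ_{i,y}}\otimes E)_i$.
The induced transformation $\delta_y^L\circ\mu_I\to\mu\circ\delta^L$ is an isomorphism by \eqref{e:left}
and \eqref{e:push}. Hence $\mu(\epsilon)$ is the composite
\begin{equation} \label{e:stalk of counit}
\delta_y^L\,\mu_I(\Psi\delta\CF)\to\delta_y^L\delta_y(E)\to E.
\end{equation}

By \thmref{t:psi}, the object $\mu_I(\Psi\delta\CF)$ lies in $\Glue(\Dmod(\CZ_{i,y})_{M_i})$. By
\secref{sss:lax}, its map to $\delta_y(E)$ factors canonically through the object
$$\bigl(\Gamma_{M_i}(\omega_{\CZ_{i,y}}\otimes E)\bigr)_i=(\omega_{M_i}\otimes E)_i.$$
By \thmref{t:psi} again, the map to this object is an isomorphism on each component, hence an isomorphism.

\sssec{Step 3}

Base change gives $\pi_{ij}^!\,\omega_{M_j}\simeq\omega_{\pi_{ij}^{-1}(M_j)}$, and the structure maps of
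$(\omega_{M_i})_i$ are the traces of the inclusions $\pi_{ij}^{-1}(M_j)\subset M_i$. Comparing
\eqref{e:left} with \eqref{e:nerve}, we find that \eqref{e:stalk of counit} is the map
$$\Ch(\sM_{y,\xi})\otimes E\to E$$
induced by the trace. If $(y,\xi)\in\CN$, it is an isomorphism by hypothesis. If $(y,\xi)\notin\CN$, then
$E=0$ by \corref{c:detect}(a). \qed

\section{Posets of nil subalgebras} \label{s:posets}

\ssec{Reduction to a statement about Lie algebras}

\sssec{}

The Grassmannian of all subspaces of $\fg$, ordered by inclusion, is an algebraic poset, and so is each
of its closed subsets. A \emph{nil subalgebra} is a subalgebra of $\fg$ consisting of nilpotent elements,
that is, the Lie algebra of a unipotent subgroup.

Fix a closed subgroup $H\subset G$. Let $\sR$ be the closed subset of the Grassmannian formed by the
nilradicals $\fu(\fp)$ of the $H$-stable parabolic subalgebras $\fp\subset\fg$, including $\fp=\fg$. Write
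$\sR_{\geq\fn}$ for the closed subset of those that contain $\fn$.

\begin{thm} \label{t:contr}
For every $H$-stable nil subalgebra $\fn$, the algebraic poset $\sR_{\geq\fn}$ is contractible.
\end{thm}

The proof is given in \secref{ss:proof contr}. We first explain why this finishes the proof of the gluing
theorem.

\sssec{Proof of \thmref{t:main}}

We use the following facts from \cite[Sects. 10, 11.1 and 13]{AG1}. The stacks $\LocSys_P$ are
quasi-smooth, and they are schematic and proper over $\LocSys_G$. The fiber of $\Sing(\LocSys_P)$ at
$\sigma_P$ is the space of horizontal sections of $\fp^*_{\sigma_P}$. The singular codifferential of
$\LocSys_P\to\LocSys_G$ is induced by the restriction $\fg^*\to\fp^*$. When $\fg^*$ is identified with
$\fg$ by an invariant form, the kernel of this restriction is $\fu(\fp)$.

Let $(\sigma,A)$ be a point of $\Nilp$. By the above, $M_P$ consists of the horizontal reductions
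$\sigma_P$ of $\sigma$ for which $A$ is a section of $\fu(\fp)_{\sigma_P}$.

Trivialize $\sigma$ at a point $x\in X$. Let $H\subset G$ be the differential Galois group of $\sigma$,
that is, the image of the Tannakian fundamental group of vector bundles with connection on $X$. Then $H$
fixes $A_x$, so $\fn:=k\cdot A_x$ is an $H$-stable nil subalgebra.

A horizontal reduction is determined by its value at $x$. So evaluation at $x$ embeds the proper scheme
of horizontal reductions of $\sigma$ to $P$ into $G/P$, and by Tannakian duality the image is the set of
$H$-fixed points. Since $A$ is horizontal, the condition defining $M_P$ can be checked at $x$. Thus
$\sM_{\sigma,A}$ is the algebraic poset of $H$-stable parabolic subalgebras $\fp$ with
$\fn\subset\fu(\fp)$, ordered by inclusion.

Passing to orthogonal complements identifies $\sM_{\sigma,A}$ with the opposite of $\sR_{\geq\fn}$. It is
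therefore contractible by \thmref{t:contr}, and \thmref{t:criterion} applies. \qed

\ssec{Two lemmas on algebraic posets}

Both lemmas are standard for discrete posets; the second is modeled on \cite[Corollary 1.8]{Qu}.

\begin{lem} \label{l:cone}
An algebraic poset with a least or a greatest element is contractible.
\end{lem}

\begin{proof}
Adjoining that element to a chain is an extra degeneracy for the augmented simplicial scheme
$N_\bullet\sS\to\pt$.
\end{proof}

\begin{lem} \label{l:quillen}
Let $\sS$ and $\sT$ be closed subsets of an algebraic poset. Suppose that $\sT_{\geq s}$ is contractible
for every point $s$ of $\sS$, and that $\sS_{\leq t}$ is contractible for every point $t$ of $\sT$. Then
$\sS$ is contractible if and only if $\sT$ is.
\end{lem}

\begin{proof}
Consider the bisimplicial proper scheme
$$J_{m,n}:=\{s_0\leq\dots\leq s_m\leq t_0\leq\dots\leq t_n\}\subset N_m\sS\times N_n\sT.$$
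Fix $m$, and let $a_n:J_{m,n}\to N_m\sS$ be the projections. By proper base change, the $!$-fiber of the
trace map
$$\colim_{[n]\in\Delta^{\on{op}}}(a_n)_*\,\omega_{J_{m,n}}\to\omega_{N_m\sS}$$
at a point $(s_0,\dots,s_m)$ is the trace map of $\sT_{\geq s_m}$. So this map of D-modules is an
isomorphism by \secref{sss:points}. Applying $\Gamma_\dr$ and taking the colimit over $m$, we get
$\colim_{m,n}\Ch(J_{m,n})\simeq\Ch(\sS)$. By symmetry the same colimit maps isomorphically to $\Ch(\sT)$.
Both isomorphisms commute with the traces to $k$.
\end{proof}

\ssec{Proof of \thmref{t:contr}} \label{ss:proof contr}

\sssec{} \label{sss:morozov}

We need one classical fact, which goes back to Morozov: \emph{if a unipotent subgroup of $G$ equals the
unipotent radical of its normalizer, then that normalizer is parabolic.} See \cite{We,BT}, or
\cite[Chapter VIII, \S10, Theorem 2]{Bou} for the Lie algebra form.

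\sssec{Step 0}

We argue by induction on the codimension of $\fn$ in $\fg$, for all ground fields at once. If
$\fn\in\sR$, then $\fn$ is the least element of $\sR_{\geq\fn}$, and \lemref{l:cone} applies. Assume from
now on that $\fn\notin\sR$.

Let $\fq$ be the normalizer of $\fn$ in $\fg$. It is the Lie algebra of $N_G(\fn)$; let $\fr\subset\fq$ be
the Lie algebra of the unipotent radical of this group. Both $\fq$ and $\fr$ are $H$-stable, and $\fr$ is
a nil ideal of $\fq$ containing $\fn$. By \secref{sss:morozov}, we have $\fr\neq\fn$.

Put
$$\sL:=\{\,H\text{-stable nil subalgebras }\fm\text{ with }\fn\subsetneq\fm\subset\fq\,\}.$$
This is closed in the Grassmannian, because the strictness of the inclusion is only a condition on
$\dim\fm$. Note that $\fr\in\sL$.

\sssec{Step 1}

We show that $\sL$ is contractible, by applying \lemref{l:quillen} to $\sS=\sL$ and $\sT=\sL_{\geq\fr}$.

For $\fm\in\sS$, the sum $\fm+\fr$ is a nil subalgebra, since $\fr$ is a nil ideal of $\fq$. It is the
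least element of $\sT_{\geq\fm}$. For $\fm'\in\sT$, the poset $\sS_{\leq\fm'}$ has the greatest element
$\fm'$. So the hypotheses of the lemma hold. Finally, $\sT$ is contractible because it has the least
element $\fr$.

\sssec{Step 2}

Now apply \lemref{l:quillen} to $\sS=\sL$ and $\sT=\sR_{\geq\fn}$.

For $\fm\in\sS$, the poset $\sT_{\geq\fm}=\sR_{\geq\fm}$ is contractible by the induction hypothesis. For
$\fu\in\sT$, we have $\fn\subsetneq\fu$ because $\fn\notin\sR$. A proper subalgebra of a nilpotent Lie
algebra is strictly smaller than its normalizer, so $\fn\subsetneq\fu\cap\fq$. Thus $\fu\cap\fq$ belongs
to $\sL$, and it is the greatest element of $\sS_{\leq\fu}$.

Since $\sL$ is contractible by Step 1, so is $\sR_{\geq\fn}$. \qed

\end{document}
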